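\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcounter{mvt}
\newcommand{\movement}[1]{\stepcounter{mvt}\section*{\large #1}}
\newtheoremstyle{ital}{10pt}{10pt}{\itshape}{}{\bfseries}{.}{ }%
  {(\thmnumber{#2}) \thmname{#1}\thmnote{ (#3)}}
\newtheoremstyle{rom}{10pt}{10pt}{}{}{\bfseries}{.}{ }%
  {(\thmnumber{#2}) \thmname{#1}}
\theoremstyle{ital}
\newtheorem{theorem}{Theorem}[mvt]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{rom}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[2]{\par\smallskip\noindent{\bf Step #1}: {\it #2.}}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fh}{\mathfrak h}
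\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf Grothendieck's theme and its variations,\\[4pt] played in unison}

\bigskip\bigskip

\noindent
Let $G$ be a split connected reductive group over any field $k$, with split maximal torus $T$ and Weyl group $W$. By the theorem of Grothendieck \cite{Gr} and Harder \cite{Har}, the rationally trivial principal $G$-bundles over $\PP^1$ are classified by the $T$-bundles, taken modulo $W$. Martens and Thaddeus \cite{MT} obtained the same classification over six more bases:
\begin{enumerate}
\item the quotient of a line by $\mu_m$;
\item a football, meaning a line with orbifold points at its two poles;
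\item a generically trivial $\mu_m$-gerbe over a football, with cyclic isotropy at the poles;
\item a nodal chain of lines;
\item the quotient of a line by a split torus; and
\item the quotient of a chain by a split torus.
\end{enumerate}
For the line and each of these, their theorem has three parts. {\it Existence}: a rationally trivial $G$-bundle reduces to $T$. {\it Uniqueness}: the resulting $T$-bundle is determined up to isomorphism and the action of $W$. {\it Connectedness}: the automorphism group scheme of the $G$-bundle is smooth, affine, and connected, and so is the subgroup acting trivially over finitely many given rational points. In cases 1--3, the last part assumes that the derived group of $G$ is simply connected.

We prove all three parts, for all seven bases, by one short argument. The dualizing sheaf of a chain with endpoints $p_\pm$ is $\OO(-p_+-p_-)$. So, by Serre duality, an obstruction to prescribing the value of a section of the adjoint bundle at $p_+$ is a section of the coadjoint bundle vanishing at $p_-$. Such a section is nilpotent everywhere, and therefore cannot obstruct the choice of eigenvalues. Hence the adjoint bundle has a regular semisimple section, and this yields the reduction to $T$. There is no preliminary case of $PGL_2$ or of vector bundles, no Harder--Narasimhan filtration, no induction on the chain, and no lifting to characteristic zero.

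The closest precedent is Grothendieck's own proof, from which we take the plan of finding a regular section and then using simple connectedness. He found the section by means of the splitting of vector bundles and the Killing form, which are unavailable until the theorem is known for $GL_n$ and may fail, in the case of the form, in positive characteristic. Lemma \ref{key} replaces both. That lemma, and its use on all the bases at once, are the contribution of this paper. Pairing residues with sections in this way is familiar from the theory of logarithmic connections; see Crawley-Boevey \cite{CB}. The deduction of uniqueness from the conjugacy of maximal tori in the automorphism group is due to Balaji--Biswas--Nagaraj \cite{BBN} and, equivariantly, Biswas--Parameswaran \cite{BP}.

The proofs in \cite{MT} follow Harder and treat the bases in turn. Over $\mathbb C$, existence was known earlier for chains \cite{Te} and for torus-equivariant vector bundles on the line \cite{Ku}. For $\PP^1$ itself there are two more recent proofs, both allowing non-split groups, which we do not consider. Ansch\"utz \cite{An} starts from the splitting of vector bundles and uses Haboush's theorem and the splitting of filtered fiber functors. Wedhorn \cite{We}, whose proof is the shortest we know, extends the bundle to $[\A^2/\Gm]$ and applies a lifting theorem for henselian pairs of stacks; compare \cite{AHH}. That method uses the presentation of the line as a quotient of the punctured plane, so it does not apply as it stands to chains. We use none of these results.

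\movement{Theme: a chain modulo a diagonalizable group}

Fix a Borel subgroup $B=T\ltimes U$, and write $\fg,\fb,\ft,\fu$ for the Lie algebras. Let $\Phi\subset\hat T$ be the roots, $\Lambda$ the cocharacter lattice, and $r=\dim T$. Groups act on principal bundles on the right, and a section of $E\times^GV$ is viewed as a map $s:E\to V$ with $s(eg)=g^{-1}s(e)$. A reduction to a subgroup $H$ is a section of $E/H$, or equivalently an $H$-subbundle of $E$.

Let $C$ be a nodal chain of $n\geq1$ projective lines, with endpoints $p_+$ and $p_-$. The torus $\Gm^n$ acts on it by rescaling each line, fixing the endpoints and nodes. Let $D$ be a diagonalizable group scheme of finite type, possibly nonreduced, acting through a homomorphism $D\to\Gm^n$, and put $X=[C/D]$. Bundles over $X$ are $D$-equivariant bundles over $C$. We need four elementary facts.
\begin{itemize}
\item[(C1)] Regular functions on $C$ are constant, and this persists after any base change.
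\item[(C2)] The dualizing sheaf is $\omega\cong\OO(-p_+-p_-)$. Indeed, the forms $dz/z$ on the lines have opposite residues at each node, so together they trivialize $\omega(p_++p_-)$.
\item[(C3)] Over an algebraically closed field, every finite \'etale cover of $C$ is trivial. This holds on each line by Riemann--Hurwitz, and the chain has no loops.
\item[(C4)] The weight at $p_+$ and the multidegree give an isomorphism $\Pic X\cong\hat D\times\Z^n$. Indeed, every line bundle on $C$ is linearizable, and by (C1) two linearizations differ by a character. In particular, $\Pic X$ and $H^1(X,T)=\Pic X\otimes\Lambda$ do not change under extension of $k$.
\end{itemize}
For $G$-bundles $E,E'$ over $X$, the functor $\Isom(E,E')$ is an affine scheme of finite type. For an embedding $G\subset SL_N$ realizes it as a closed subscheme of the finite-dimensional space $\Hom(V,V')$, where $V,V'$ are the associated vector bundles over $X$.

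\begin{lemma}\label{key}
Let $E$ be a $G$-bundle over $C$, and let $e$ be a $k$-point of $E$ over $p_+$. For every $\tau\in\ft$ there is $s\in H^0(C,\ad E)$ with $s(e)\in\tau+\fu$.
\end{lemma}

\begin{proof}
Let $\fh\subset\fg$ be the space of all values $s(e)$. The claim is that $\ft\subset\fh+\fu$, so we may take $k$ algebraically closed. Let $\xi\in\fg^*$ vanish on $\fh+\fu$. We must show that it vanishes on $\ft$.

Put $V=\ad E$. The Serre dual of the exact sequence $H^0(V)\to V|_{p_+}\to H^1(V(-p_+))$ is
$$H^0(V^*\otimes\omega(p_+))\longrightarrow V^*|_{p_+}\longrightarrow H^0(V)^*,$$
whose first map is the residue. As $\xi$ vanishes on $\fh$, and $\omega(p_+)\cong\OO(-p_-)$, there is a section $\sigma$ of $V^*$ with $\sigma(e)=\xi$ that vanishes at $p_-$. If $f$ is a $G$-invariant polynomial on $\fg^*$, then $f\circ\sigma$ is a regular function on $C$. Therefore $f(\xi)=f(0)$.

Let $\xi_0$ be the component of $\xi$ of $T$-weight zero. Since $\xi$ vanishes on $\fu$, its other weights are positive roots. So $\xi_0$ is the limit of $\xi$ under a regular dominant cocharacter, and $f(\xi_0)=f(0)$ for all invariant $f$.

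Now $B\xi_0=U\xi_0$ is closed, as is any orbit of a unipotent group in an affine variety \cite[4.10]{Bo}. Since $G/B$ is complete, $G\xi_0$ is closed too. But in every characteristic, distinct closed orbits in a representation of a reductive group are separated by an invariant polynomial (\cite{Hab}, \cite[App.~1.C]{MFK}). Hence $\xi_0=0$.
\end{proof}

\begin{theorem}[Existence]\label{exist}
A $G$-bundle $E$ over $X$ reduces to $T$ if and only if the fiber of $E/B$ over $p_+$ has a $k$-point fixed by $D$.
\end{theorem}

\begin{proof}
Necessity is clear. Conversely, let $\beta$ be such a point. Dividing $G$ by its center changes neither $E/B$ nor $E/T$, so we may assume that $G$ is adjoint. Every root then belongs to a basis of $\hat T$, so its differential is nonzero. Until Step D, suppose that $k$ is infinite, and choose $\tau\in\ft$ with $d\alpha(\tau)\neq0$ for all $\alpha\in\Phi$.

\step{A}{An invariant regular section}
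As $B$ is split solvable, $B$-torsors over $k$ are trivial, so $\beta$ lifts to a $k$-point $e$ of $E$. Then $D$ acts on $e$ through a homomorphism $D\to B$. The sections $s\in H^0(C,\ad E)$ with $s(e)\in\fb$ therefore form a $D$-module. Evaluation at $e$ maps this module to $\fb/\fu=\ft$, surjectively by Lemma \ref{key}, and $D$-invariantly because $B$ acts trivially on $\fb/\fu$. Taking $D$-invariants is exact, so there is an invariant $s$ with $s(e)\in\tau+\fu$.

The characteristic polynomial of $\ad s$ is constant along $C$ by (C1). Its nonzero roots at $p_+$ are the $d\alpha(\tau)$, so at every point $0$ is a root of multiplicity exactly $r$.

\step{B}{Reduction to $B$}
Modulo $\fb$, the map $s$ defines a section of the vector bundle $E\times^B(\fg/\fb)$ over $E/B$, whose rank is the relative dimension of $E/B\to C$. Let $Z$ be its zero scheme. At a geometric point $e'B$ of $Z$ we have $y=s(e')\in\fb$, and the derivative of the section along the fiber is the endomorphism $\ad y$ of $\fg/\fb$. This is invertible, because the $r$ zero eigenvalues of $\ad y$ are used up on $\fb/\fu$. By the Jacobian criterion $Z\to C$ is \'etale. Being proper, it is finite.

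The component of $Z$ through the rational point $\beta$ is geometrically connected, so by (C3) it is a section of $E/B$. Its translate by any point of $D$, with values in any $k$-algebra, is a section of the same finite \'etale cover that agrees with it at $p_+$, and hence everywhere. We have thus found an invariant reduction $E_B\subset E$ on which $s$ takes values in $\fb$.

\step{C}{Reduction to $T$}
The composite $E_B\to\fb\to\fb/\fu$ descends to $C$, so it is the constant $\tau$. Thus $s$ is a $D$-invariant section of $E_B\times^B(\tau+\fu)$. It remains to see that the orbit map $U=B/T\to\tau+\fu$ is an isomorphism. Write $u\in U$ as a product of elements of the positive root subgroups, with coordinates $c_\alpha$. By $T$-equivariance, the $\alpha$-coordinate of $\Ad(u)\tau$ is $-d\alpha(\tau)\,c_\alpha$ plus a polynomial in the coordinates of smaller height. The map is therefore triangular and invertible. So $s$ is an invariant section of $E_B/T$, as required.

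\step{D}{Finite fields}
If $k$ is finite, apply the above over the infinite field $k(z)$. By (C4), the $T$-bundle obtained is the base change of a $T$-bundle $F$ over $X$. Thus $\Isom(F\times^TG,E)$ has a $k(z)$-point. As $k$ is algebraically closed in $k(z)$, the component containing this point is geometrically connected. With reduced structures, it is a homogeneous space for the identity component of $\Aut(F\times^TG)$. By Lang's theorem, a homogeneous space for a smooth connected group over a finite field has a rational point \cite[16.5]{Bo}. Hence $E\cong F\times^TG$.
\end{proof}

Now let $F\subset E$ be a reduction to $T$ over $X$, and let $L_\chi$ be the line bundle associated to $F$ by $\chi\in\hat T$. Right translation by a representative of $w\in W$ gives another reduction $Fw$, and this induces the usual action of $W$ on $H^1(X,T)$. Put $A=\Aut E$, the group of sections of $\Ad E=F\times^TG$, where $T$ acts by conjugation. It contains $T_F=\Aut F$, which is isomorphic to $T$ by (C1). Let $K\subset A$ be the kernel of evaluation at $\ell\geq1$ given $k$-points $q_1,\dots,q_\ell$ of $X$. Over an algebraically closed field these lift to $C$.

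\begin{lemma}\label{aut}
Suppose that $k$ is algebraically closed. {\rm(a)} The groups $A$ and $K$ are smooth and affine. {\rm(b)} The torus $T_F$ is maximal in $A$. {\rm(c)} A reduction $F'$ to $T$ with $T_{F'}=T_F$ equals $Fw$ for some $w\in W$.
\end{lemma}

\begin{proof}
(a) We have seen that $A$ is affine, and $K$ is closed in it. The big cell of $G$ is an open subset isomorphic to $T\times\prod_{\alpha\in\Phi}U_\alpha$, compatibly with conjugation by $T$, where $U_\alpha$ are the root subgroups. It gives an open subset $T\times\bigoplus_\alpha L_\alpha$ of $\Ad E$. Since $C$ is proper, the sections lying in this subset form an open neighborhood of the identity in $A$, namely
$$T\times\prod_{\alpha\in\Phi}H^0(X,L_\alpha).$$
Its intersection with $K$ is $\{1\}$ times the linear subspace of sections vanishing at the $q_i$. Both are smooth, so $A$ and $K$ are smooth.

(b) A section of $F\times^TG$ commuting with $T_F$ takes values in $Z_G(T)=T$, so it lies in $T_F$.

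(c) View $F'$ as a section of $F\times^T(G/T)$, that is, as a map $F\to G/T$. It is fixed by $T_F$, so it takes values in the finite set $(G/T)^T=W$. As $F$ is a reduced connected scheme, the map is constant.
\end{proof}

\begin{theorem}[Uniqueness]\label{unique}
If $F$ and $F'$ are reductions to $T$ of the same $G$-bundle over $X$, then $F'\cong Fw$ for some $w\in W$.
\end{theorem}

\begin{proof}
By (C4) we may take $k$ algebraically closed. The maximal tori of a smooth connected affine group are then conjugate \cite[11.3]{Bo}, so some $\gamma\in A^0$ satisfies $T_F=\gamma T_{F'}\gamma^{-1}=T_{\gamma F'}$. By Lemma \ref{aut}(c), $\gamma F'=Fw$.
\end{proof}

\begin{theorem}[Connectedness]\label{connect}
Let $E$ reduce to $F$ as above, and let $M\subset\Pic X$ be the subgroup formed by the $L_\chi$. Then $A$ and $K$ are smooth and affine, and $K$ is connected. The group $A$ is connected if $M$ is torsion-free, or if $M$ has cyclic torsion and the derived group of $G$ is simply connected.
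\end{theorem}

\begin{proof}
All assertions may be checked over an algebraic closure, and Lemma \ref{aut}(a) leaves only connectedness.

Let $\gamma\in K$. The tori $T_{\gamma F}=\gamma T_F\gamma^{-1}$ and $T_F$ are maximal in $(KT_F)^0=K^0T_F$, so they are conjugate under $K^0$. After moving $\gamma$ within its component of $K$, we therefore have $\gamma F=Fw$. Since $\gamma$ is trivial over $q_1$, it follows that $w=1$, then that $\gamma\in T_F$, and then that $\gamma=1$. So $K$ is connected.

Similarly, every component of $A$ contains some $\gamma$ with $\gamma F=Fw$. Then $F\cong Fw$, so $w$ fixes the homomorphism $\hat T\to M$, $\chi\mapsto L_\chi$. By Lemma \ref{weyl} of the Appendix, $w$ is a product of reflections $w_\alpha$ for which $L_\alpha$ is trivial. For such an $\alpha$, choose a nowhere vanishing $v\in H^0(X,L_\alpha)$, and let $x_{\pm\alpha}$ be the parametrizations of $U_{\pm\alpha}$ coming from $SL_2$. The section
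$$x_\alpha(v)\,x_{-\alpha}(-v^{-1})\,x_\alpha(v)$$
of $\Ad E$ takes values in the coset $w_\alpha T$, so it carries $F$ to $Fw_\alpha$. It lies in $A^0$, since each factor lies on an affine line through the identity. A product of such sections is an element $\gamma'\in A^0$ with $\gamma'F=Fw$. Then $\gamma'^{-1}\gamma$ preserves $F$, so it lies in $T_F$, and $\gamma\in A^0$.
\end{proof}

\begin{remark}
The shape of the chain matters through (C2). On a tree of lines with three or more ends, $\omega(p_+)$ has positive degree on some component, and the proof of Lemma \ref{key} breaks down. So does existence, by the examples in \cite{MT}.
\end{remark}

\movement{Variation 1: lines and chains, with or without a group}

The line and cases 1, 4, 5, and 6 are already of the form $X=[C/D]$. Either $D$ is a split torus, possibly trivial, or $C=\PP^1$ and $D=\mu_m$ with its standard action. We use the definitions of \cite{MT}. If $D$ is a torus, a bundle is {\it rationally trivial} when its pullback to the generic point of each line of $C$ is trivial. If $D=\mu_m$, it must be trivial over the generic point $\Spec k(t)$ of the stack. Write $\bar H^1(X,G)$ for the set of isomorphism classes of such bundles.

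\begin{theorem}[Lines and chains]\label{chains}
Extension of structure group induces a bijection $(\Pic X\otimes\Lambda)/W\to\bar H^1(X,G)$. If $E$ is rationally trivial, then $\Aut E$ and the kernel of evaluation at finitely many rational points are smooth, affine, and connected, provided, when $D=\mu_m$, that the derived group of $G$ is simply connected.
\end{theorem}

\begin{proof}
Every $T$-bundle is rationally trivial by Hilbert's Theorem 90, so the map is defined. Let $E$ be rationally trivial. Then $E/B$ has a rational section over the line containing $p_+$. It extends to that whole line by properness, giving a $k$-point of the fiber over $p_+$.

If $D$ is a split torus, this fiber also has a fixed $k$-point, as does any complete $D$-variety with a $k$-point \cite[15.2]{Bo}. If $D=\mu_m$, the rational section can be chosen invariant. Its extension is then invariant, because $E/B$ is separated and the product of $D$ with the generic point is schematically dense in $D\times\PP^1$. So its value at $p_+$ is fixed.

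Theorem \ref{exist} now gives surjectivity, and Theorem \ref{unique} gives injectivity. By (C4), $\Pic X$ is torsion-free if $D$ is a torus, and has cyclic torsion if $D=\mu_m$. Theorem \ref{connect} gives the rest.
\end{proof}

\movement{Variation 2: footballs and gerbes over them}

The {\it football} $Y$ is the root stack of $\PP^1$ of order $a$ at $p_+$ and order $b$ at $p_-$. It is covered by two charts, $[\A^1/\mu_a]$ and $[\A^1/\mu_b]$. Let $J\to Y$ be a $\mu_m$-gerbe, that is, a stack fppf-locally isomorphic to $Y\times B\mu_m$. As in \cite{MT}, assume that its generic fiber is $\Spec k(t)\times B\mu_m$, and that its isotropy groups over $p_+$ and $p_-$ are $\mu_{ma}$ and $\mu_{mb}$. A $G$-bundle over $J$ is {\it rationally trivial} if its restriction to the generic fiber is given by a homomorphism from $\mu_m$ to a split torus of $G_{k(t)}$. Taking $m=1$ recovers the football, so this covers cases 2 and 3.

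We reduce to the Theme by pulling back. The two devices involved, root gerbes and the cover of a football by a quotient of the line, also occur in \cite{MT}.

\begin{lemma}\label{cover}
There are a diagonalizable group $D$, acting on $\PP^1$ through a character, and a flat surjection $f:[\PP^1/D]\to J$ with $f_*\OO=\OO$.
\end{lemma}

\begin{proof}
The standard character of $\mu_m$ defines a line bundle on the generic fiber of $J$. Extend it to a coherent sheaf and take the double dual. As $J$ is smooth, the result is a line bundle $\eta$. The inertia group of $J\to Y$, a form of $\mu_m$, acts on $\eta$ through a homomorphism to $\mu_m$. This is an isomorphism generically, hence everywhere, since homomorphisms between forms of $\mu_m$ are locally constant. So $\eta^m$ descends to a line bundle $L$ on $Y$, and $\eta$ defines a morphism from $J$ to the gerbe of $m$th roots of $L$. A morphism of gerbes that is an isomorphism on inertia is an isomorphism, so we may identify the two.

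Put $N=mab$, and define $g:[\PP^1/\mu_N]\to Y$ by raising the coordinate to the power $N/a$ on the first chart and $N/b$ on the second. It is flat and surjective. Moreover $g_*\OO=\OO$, because the $\mu_{N/a}$-invariants of $k[z]$ are $k[z^{N/a}]$, and likewise for $b$.

The composite $\PP^1\to Y$ factors through the $m$th power map of $\PP^1$, so the degree of $g^*L$ is divisible by $m$. By (C4), $g^*L$ is the $m$th power of a line bundle, tensored with a character $\chi$ of $\mu_N$. The pullback of $J$ by $g$ is thus the gerbe of $m$th roots of $\chi$. That gerbe is $[\PP^1/D]$, where
$$D=\{(\zeta,y)\in\mu_N\times\Gm \mid \chi(\zeta)=y^m\}$$
acts through $\zeta$. Its projection $f$ to $J$ is a flat base change of $g$, so $f_*\OO=\OO$.
\end{proof}

\begin{theorem}[Footballs and gerbes]\label{gerbes}
Extension of structure group induces a bijection $(\Pic J\otimes\Lambda)/W\to\bar H^1(J,G)$. If $E$ is rationally trivial and the derived group of $G$ is simply connected, then $\Aut E$ and the kernel of evaluation at finitely many rational points are smooth, affine, and connected.
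\end{theorem}

\begin{proof}
Put $X=[\PP^1/D]$. Since $f_*\OO=\OO$, adjunction shows that an affine morphism $\Spec\mathcal A\to J$ has the same sections as its pullback to $X$. The same holds after base change to any $k$-algebra. Now $E/T$ is affine over $J$, as is the bundle of isomorphisms between two $T$-bundles or two $G$-bundles. Pullback therefore identifies the reductions of $E$ to $T$ with those of $f^*E$, is injective on isomorphism classes of $T$-bundles, and gives $\Aut E=\Aut f^*E$.

A $T$-bundle over $J$ is rationally trivial, again by Theorem 90. Conversely, a rationally trivial $E$ reduces to $B$ over the generic fiber, because every split torus of $G_{k(t)}$ is conjugate over $k(t)$ into $T$ \cite[20.9]{Bo}. So $f^*E/B$ has a $D$-invariant rational section over $\PP^1$. As in Theorem \ref{chains}, it extends and gives a fixed point over $p_+$. Theorems \ref{exist} and \ref{unique} yield the bijection.

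For the last assertion, take $k$ algebraically closed, so that points of $J$ lift to $\PP^1$. On the fiber at $p_+$ of a line bundle pulled back from $J$, the group $D$ acts through the isotropy group $\mu_{ma}$. All such weights therefore lie in one finite cyclic subgroup of $\hat D$. By (C4) the group $M$ of Theorem \ref{connect} has cyclic torsion, and that theorem applies.
\end{proof}

\movement{Appendix: stabilizers in the Weyl group}

The following lemma is classical; it is the combinatorial part of Steinberg's theorem on centralizers \cite{St}. It involves only the root datum, so the characteristic of $k$ plays no role.

\begin{lemma}\label{weyl}
Let $\varphi:\hat T\to M$ be a surjection of abelian groups. Suppose that $M$ is torsion-free, or that $M$ has cyclic torsion and the derived group of $G$ is simply connected. Then any $w\in W$ fixing $\varphi$ is a product of reflections $w_\alpha$ with $\varphi(\alpha)=0$.
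\end{lemma}

\begin{proof}
Both $W$ and the affine Weyl group $\Z\Phi^\vee\rtimes W$ act on $\Lambda\otimes\R$. In either group, the stabilizer of a point is generated by the reflections that fix it \cite[V.3.3, Prop.~2]{Bou}.

If $M$ is torsion-free, embed it in $\R$. Then $\varphi$ becomes a point of $\Lambda\otimes\R$, and the statement for $W$ applies.

In the other case, embed $M$ in $\R/\Z$ and lift $\varphi$ to a point $x\in\Hom(\hat T,\R)=\Lambda\otimes\R$. Then $wx-x$ lies in $\Lambda\cap\R\Phi^\vee$, which equals $\Z\Phi^\vee$ by simple connectedness. So $w$ is the linear part of an element of the affine Weyl group fixing $x$. That element is a product of reflections in hyperplanes $\alpha=j$ through $x$, with $j\in\Z$. Their linear parts are reflections $w_\alpha$ with $\alpha(x)\in\Z$, that is, with $\varphi(\alpha)=0$.
\end{proof}

\end{document}
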